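\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf Production-independent signatures of left-chiral sleptons in supersymmetry with non-universal Higgs masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Non-universal Higgs masses (NUHM) can make the left-chiral sleptons lighter than the right-chiral ones. Tau polarisation and a jet-lepton charge asymmetry are known to reveal this at simulated benchmark points. We turn both tests into analytic relations that hold for any masses and any production kinematics. First, we construct weights, built from the visible pions of a tau decay, that count one tau helicity and average to zero on the other. They do so at every tau momentum and for any threshold, so that polarisation can be measured with no knowledge of the tau spectrum. Second, we derive a sum rule for the mean of $\ln(p_T^{l^+}/p_T^{l^-})$ in squark cascades. It needs neither a jet nor the identity of the near lepton, and the masses cannot change its sign. The sign rule extends to off-shell sleptons with arbitrary CP phases.
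\end{abstract}

\section{Introduction}

The Large Hadron Collider (LHC) has so far found no superparticles, and the squark and gluino masses of its early benchmarks lie far below the present limits \cite{ATLASsq}. If supersymmetry (SUSY) does appear, its spectrum will at first be poorly known. Tests of its high-scale origin should therefore be as free as possible from assumptions about masses and production.

One such test concerns the soft Higgs masses. In minimal supergravity (mSUGRA) the lighter slepton is mostly right-chiral, whereas NUHM can reverse the ordering \cite{NUHM}. Bhattacharya, Biswas, Mukhopadhyaya and Nojiri \cite{BBMN} proposed two signatures of the reversal. One is the distribution of the charged-pion energy fraction $R$ in same-sign ditau events. The other is the charge asymmetry of the jet-lepton invariant mass. They established both by simulating three NUHM and three mSUGRA points.

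Tau polarimetry rests on the decay distributions of \cite{BHM}, and its optimal variable requires the tau energy \cite{Davier}. For SUSY cascades, invariant mass shapes have been computed for specified decay chains \cite{taucascade}. The LHC measurements rely on simulated samples of the production process \cite{LHCtau}, and recent work estimates the neutrino momenta with networks trained on simulation \cite{Polaris}. Template-free spin tomography has been achieved in $e^+e^-$ collisions \cite{Ai}, where the collision energy fixes the tau momenta up to a twofold ambiguity. Helicity-separated $\rho$ spectra have been proposed as a polarimeter in $B$ decays \cite{Liu}.

The charge asymmetry goes back to \cite{Barr,GKN}. Its distributions are known for general spins and couplings \cite{ALSW,BKMP}. Using them requires mass-dependent shapes, and the quark jet must be picked out or the wrong jets subtracted. The imbalance of the two lepton momenta has been used to determine masses \cite{NTK}. Observables insensitive to the boost of an unpolarised parent were constructed, also for mass measurements, in \cite{Kawabata,Agashe}, and we borrow that general aim from them.

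In this work we remove the production model from both tests. For taus we give closed-form weights that separate the helicities for an arbitrary unknown spectrum, even though everything below threshold is lost. For electrons and muons we show that the sign of one logarithmic moment gives the chirality for all masses, and that this moment can be measured with the leptons alone. To our knowledge both results are new.

Section 2 recalls the scenario and lists our approximations. The tau weights are derived in section 3 and the sum rule in section 4. Section 5 deals with cuts and gives numerical values, and section 6 concludes.

\section{Features of the NUHM scenario and our assumptions}

\subsection{The slepton mass ordering}

Let $S_0=m_{H_u}^2-m_{H_d}^2$ at the unification scale, with universal sfermion and gaugino masses. At one loop the hypercharge trace $S$ runs in proportion to $g_1^2$ \cite{Martin}. With $\epsilon_i=g_i^2/g_U^2$, the standard solution for the soft masses of the first two families is
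\be
m_{\tilde l_R}^2-m_{\tilde l_L}^2=-\tfrac{3}{22}(1-\epsilon_1)S_0-\left[\tfrac32(1-\epsilon_2^2)-\tfrac3{22}(1-\epsilon_1^2)\right]m_{1/2}^2 .
\ee
For $\epsilon_1\simeq0.42$ and $\epsilon_2\simeq0.82$ this is $-0.079S_0-0.38m_{1/2}^2$. The ordering is thus reversed for $-S_0\gtrsim5m_{1/2}^2$, whatever the overall scale. The quantity to be measured is the handedness of the leptons coupled to the light sleptons. We call it $P_\tau$ or $P_l$, with $-1$ for left and $+1$ for right.

\subsection{Approximations}

We work at tree level, with massless quarks, electrons and muons and with narrow on-shell superparticles. Tau decays are treated in the collinear limit, as in \cite{BHM,BBMN}, and we neglect the isospin-violating and spin-zero parts of the multi-pion currents. ``Exact'' below means exact within these approximations. Nothing is assumed about parton densities, the hard process or initial-state radiation.

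\section{Tau polarisation}

Let a tau of transverse momentum $E$ decay to a neutrino and a spin-one hadronic system of mass $m$ and transverse momentum $p=zE$. Put $r=m^2/m_\tau^2$, so that $r\le z\le1$. The label $h=L,R$ denotes a $\tau^-$ of negative or positive helicity, or its CP conjugate. Transverse tau polarisation drops out, because we never use the azimuth about the tau direction.

Write $K_{h\lambda}(z)\,dz$ for the probability, at fixed $m$, that the system has fraction $z$ and is longitudinal ($\lambda=0$) or transverse ($\lambda=T$). With $n=\frac12(1-r)^2(1+2r)$, the result of \cite{BHM} reads\footnote{The labels $v_L$ and $v_T$ are interchanged in the corresponding displayed formulae of \cite{BBMN}.}
\begin{align}
K_{R0}&=\tfrac{1-r}{n}\left(\cos\omega\cos\tfrac\theta2+\sqrt r\sin\omega\sin\tfrac\theta2\right)^2,\nonumber\\
K_{L0}&=\tfrac{1-r}{n}\left(\cos\omega\sin\tfrac\theta2-\sqrt r\sin\omega\cos\tfrac\theta2\right)^2,\\
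K_{h0}+K_{hT}&=\tfrac{1-r}{2n}\left[1+2r\pm(1-2r)\cos\theta\right].\nonumber
\end{align}
The upper sign is for $h=R$. The angles are given by $\cos\theta=(2z-1-r)/(1-r)$ and $\tan\frac\omega2=\sqrt r\tan\frac\theta2$. Define three non-negative functions,
\be
a=z-r,\qquad b=1-z,\qquad e=4rab/z^2 .
\ee
Then $\cos^2\frac\theta2=a/(1-r)$, $\cos\omega=(a-rb)/(a+rb)$ and $a+rb=(1-r)z$. Substitution gives
\be
nK_{R0}=a,\quad nK_{RT}=2rb,\quad nK_{L0}=b-e,\quad nK_{LT}=2ra+e .
\label{K}
\ee

The polarisation $\lambda$ is analysed by a measurable cosine $c$. For $\pi\pi^0$ take $c=(2R-1)/\sqrt{1-4m_\pi^2/m^2}$. Its distribution is $\frac32c^2$ for $\lambda=0$ and $\frac34(1-c^2)$ for $\lambda=T$. For three pions take the cosine of the angle, in their rest frame, between the normal to their plane and the line of flight. The hadronic current lies in that plane \cite{KM}, so the distributions are $\frac34(1-c^2)$ and $\frac38(1+c^2)$ for any form factors. The functions
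\be
\Pi_0=\tfrac12(5c^2-1)\ \ (2\pi),\qquad \Pi_0=2-5c^2\ \ (3\pi),\qquad \Pi_T=1-\Pi_0
\ee
therefore satisfy $\av{\Pi_\lambda}_{\lambda'}=\delta_{\lambda\lambda'}$. Any other pair with this property can be used, for example one supported on $R>0.2$.

\paragraph{What the usual distributions cannot do.}
At fixed $m$, the $R$ distribution of events with $p>p_0$ depends only on their transverse fraction $F_T$. For taus with $E>p_0/r$ the threshold is inactive, and (\ref{K}) gives
\be
F_T=F_*+\tfrac12(1-P_\tau)\,d,\qquad F_*=\frac{2r}{1+2r},\qquad d=\frac1n\int_r^1e\,dz>0 .
\label{FT}
\ee
For $E\to p_0$ only $z\to1$ survives, and \emph{unpolarised} taus give $F_T\to F_*$. This is the value for hard right-handed taus. By continuity in $E$, every hard sample with $0\le P_\tau<1$ has the same $R$ distribution as some unpolarised sample.

The mode $\pi\nu$ alone does not help. There $z$ has density $2z$ for $h=R$ and $2(1-z)$ for $h=L$. The second is obtained from the first by multiplying $z$ by an independent uniform number in $[0,1]$. Any left-handed sample is therefore imitated exactly by a softer right-handed one.

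\paragraph{Helicity weights.}
To each function $K(z)$ attach the operator
\be
(\hat Kg)(p)=\int_r^1dz\,K(z)\,g(zp).
\ee
These operators commute with one another. Since $z\le1$, they also preserve the property of vanishing for $p\le p_0$. For any locally bounded $g$ with that property, assign to a tau candidate the two weights
\be
\boxed{\begin{aligned}
w_L&=\Pi_T(c)\,(\hat K_{R0}g)(p)-\Pi_0(c)\,(\hat K_{RT}g)(p),\\
w_R&=\Pi_0(c)\,(\hat K_{LT}g)(p)-\Pi_T(c)\,(\hat K_{L0}g)(p),
\end{aligned}}
\label{w}
\ee
with $r$ taken from the measured mass. They vanish for $p\le p_0$. For every $0<r<1$ they have the following properties.
\begin{enumerate}
\item Averaged over the decays of a tau with helicity $h$ and any momentum $E$,
\be
\av{w_{h'}}_{h,E}=\delta_{hh'}\,\phi(E),\qquad \phi=\Delta g,\qquad \Delta=\hat K_{LT}\hat K_{R0}-\hat K_{L0}\hat K_{RT}.
\label{resp}
\ee
\item If $g$ is non-decreasing and positive above $p_0$, then $\phi(E)>0$ for all $E>p_0$.
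\item Every twice continuously differentiable $\phi$ that vanishes for $E\le p_0$ arises from exactly one $g$. Any other locally bounded weights that vanish below $p_0$ and obey (\ref{resp}) with this $\phi$ differ from (\ref{w}) only by terms with zero mean in both $c$ distributions.
\end{enumerate}

The first property is Cramer's rule for commuting operators. A weight $\Pi_Tv_T(p)+\Pi_0v_0(p)$ has mean $(\hat K_{hT}v_T+\hat K_{h0}v_0)(E)$. For $w_L$ this is $(\hat K_{RT}\hat K_{R0}-\hat K_{R0}\hat K_{RT})g=0$ when $h=R$, and $\Delta g$ when $h=L$. The calculation for $w_R$ is the same.

The second property depends on the particular form of (\ref{K}), which gives
\be
n^2\Delta=2r\,(\hat a+\hat b)(\hat a-\hat b)+\hat e\,(\hat a+2r\hat b).
\label{pos}
\ee
The function $a-b=2z-1-r$ is odd about the midpoint of $[r,1]$. Hence
\be
\big((\hat a-\hat b)g\big)(p)=\int_{(1+r)/2}^1dz\,(2z-1-r)\big[g(zp)-g((1+r-z)p)\big]\ge0 .
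\ee
All other kernels in (\ref{pos}) are positive on $(r,1)$. The first term is therefore non-negative, and the second is strictly positive for $E>p_0$.

For the third property use the variable $t=\ln(p/p_0)$. Each $\hat K$ becomes a convolution on $t\ge0$ with a kernel of bounded variation. Thus $\partial_t\hat Kg=K(1)g+\mu_K*g$, where $\mu_K$ is a finite measure on $t>0$. Since $K_{L0}(1)=K_{RT}(1)=0$, the equation $\Delta g=\phi$ is equivalent to
\be
K_{LT}(1)K_{R0}(1)\,g+\mu*g=\partial_t^2\phi ,
\ee
with another finite measure $\mu$ on $t>0$ and with $K_{LT}(1)K_{R0}(1)>0$. On any bounded interval, in the norm $\sup e^{-\beta t}|g|$, convolution with $\mu$ has norm at most $\int e^{-\beta t}|d\mu|$. This tends to zero as $\beta\to\infty$, so the Neumann series gives a unique solution. Finally, let $v_T$ and $v_0$ be the two angular means of the difference between two weights with equal responses. Then $\hat K_{hT}v_T+\hat K_{h0}v_0=0$ for both $h$. Elimination gives $\Delta v_T=\Delta v_0=0$, so both vanish almost everywhere.

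\paragraph{The polarisation measurement.}
The simplest choice is $g=\Theta(p-p_0)$. For $p>p_0$, with $\zeta=\max(r,p_0/p)$, the ingredients of (\ref{w}) are then
\begin{align}
\hat ag&=\tfrac12(1-\zeta)(1+\zeta-2r),\qquad \hat bg=\tfrac12(1-\zeta)^2,\nonumber\\
\hat eg&=4r\left[(1+r)\ln(1/\zeta)-(1-\zeta)(1+r/\zeta)\right].
\label{step}
\end{align}
Let $W_h$ be the sum of $w_h$ over the observed taus. Let $\Phi(E)$ be $\phi(E)$ integrated over modes and masses with their branching fractions, which do not depend on $h$. By (\ref{resp}), $\av{W_h}=\int\Phi\,dN_h$, where $dN_h$ is the produced spectrum. As the sample grows,
\be
\hat P=\frac{W_R-W_L}{W_R+W_L}\ \longrightarrow\ \frac{\int\Phi\,(dN_R-dN_L)}{\int\Phi\,(dN_R+dN_L)} .
\label{Phat}
\ee
Since $\Phi>0$ above $p_0$, the limit is a true average of the polarisation over taus above threshold. It equals $P_\tau$ whenever $P_\tau$ does not depend on $E$. Neither the spectrum nor the hadronic line shapes are needed. The third property shows further that the visible data determine $dN_L$ and $dN_R$ separately above $p_0$.

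\section{Lepton charge asymmetry}

Consider $\tilde q\to q\chi_2^0$ followed by $\chi_2^0\to l^+l^-\chi_1^0$, and let $m_2$ and $m_1$ be the neutralino masses. In the $\chi_2^0$ rest frame the quark has direction $\hat q$. The leptons have energies $E_\pm$, directions $\hat n_\pm$ and opening angle $\gamma$, and we put $s=\sin\frac\gamma2$.

Because the squark is a scalar, the neutralino polarisation is $D\hat q$. Here $D=+1$ for $\tilde q_L$ and $\tilde q_R^*$, and $D=-1$ for $\tilde q_L^*$ and $\tilde q_R$. In a mixed sample $D$ stands for the mean. For a wino-like $\chi_2^0$ it is the fractional excess of left squarks over antisquarks, which the valence quarks make positive at the LHC \cite{Barr}.

For a future-directed null or timelike vector $k$, define
\be
\Lambda_k=\ln\frac{k\cdot p_+}{k\cdot p_-},\qquad \Lambda_T=\ln\frac{p_{T+}}{p_{T-}} .
\ee
When $k$ is the quark momentum, $\Lambda_q=\ln(m^2_{ql^+}/m^2_{ql^-})$. Its mean is the logarithmic moment of the difference of the two histograms used in \cite{Barr,BBMN}.

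\paragraph{Averaging over the neutralino decay.}
At fixed $E_\pm$, the orientation of the decay is distributed as $1+D\,\hat q\cdot\vec h$, where the analysing vector $\vec h$ rotates rigidly with the decay products. Let $k$ be null, with direction $\hat k$, and independent of this decay. Then
\be
\Lambda_k=\ln(E_+/E_-)+\ln t_+-\ln t_-,\qquad t_\pm=\tfrac12(1-\hat k\cdot\hat n_\pm).
\ee
In a uniform average over orientations each $t_\pm$ is uniform on $[0,1]$, so the unpolarised parts of the two logarithms cancel. Rotating about $\hat n_\pm$ replaces $\vec h$ by $(\vec h\cdot\hat n_\pm)\hat n_\pm$. Also $\av{\hat n_\pm\ln t_\pm}=\hat k\int_0^1(1-2t)\ln t\,dt=-\frac12\hat k$. Hence
\be
\av{\Lambda_k}=\ln(E_+/E_-)+D\,(\hat q\cdot\hat k)\,{\cal A},\qquad {\cal A}=\tfrac12\,\vec h\cdot(\hat n_--\hat n_+).
\label{master}
\ee
The masses enter the first term, but that term averages to zero at each $m_{ll}$. For an on-shell slepton the reason is that the Majorana neutralino gives both charges of the near lepton equally often.

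\paragraph{On-shell sleptons.}
Define
\be
x=\frac{m_2^2}{m_{\tilde q}^2},\qquad y=\frac{m_{\tilde l}^2}{m_2^2},\qquad y'=\frac{m_1^2}{m_{\tilde l}^2},\qquad u=\frac{m_{ll}^2}{m_2^2(1-y)(1-y')} .
\ee
The slepton decays isotropically, so $u$ is uniform on $[0,1]$. The near and far leptons have energies
\be
E_n=\tfrac12m_2(1-y),\qquad E_f=\tfrac12m_2(1-y')\,[y+(1-y)u].
\ee
It follows that $s^2=m_{ll}^2/4E_nE_f=u/[y+(1-y)u]$.

Angular momentum conservation gives $\vec h=P_l\hat n_-$ if the near lepton is negative, and $\vec h=-P_l\hat n_+$ if it is positive. In both cases ${\cal A}=P_ls^2$, so the two leptons need not be told apart. With $\hat k=\hat q$ we obtain, at fixed $u$,
\be
\av{\Lambda_q}_u=DP_l\,\frac{u}{y+(1-y)u}.
\label{diff}
\ee
The sign is the same in every $m_{ll}$ bin, and at the dilepton edge the mean is $DP_l$ itself. Integration over $u$ gives
\be
\boxed{\av{\Lambda_q}=DP_l\,f(y)},\qquad f(y)=\int_0^1\frac{u\,du}{y+(1-y)u}=\frac1{1-y}+\frac{y\ln y}{(1-y)^2}.
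\label{sumq}
\ee
The integrand lies between $u$ and $1$, so $\frac12<f<1$ for every spectrum.

\paragraph{Dispensing with the jet.}
Now let $k$ be null and independent of the squark decay as well. In the squark rest frame the quark is isotropic. Hence $q\cdot k/p_{\tilde q}\cdot k=(1-x)(1-\xi)$, with $\xi$ uniform on $[0,1]$, whatever the squark momentum may be. Writing the angle in the neutralino frame in terms of invariants,
\be
\frac{1+\hat q\cdot\hat k}{2}=1-\frac{m_2^2\;q\cdot k}{2\,(q\cdot p_{\chi_2})(k\cdot p_{\chi_2})}=\frac{\xi}{x+(1-x)\xi}.
\ee
Therefore $\av{\hat q\cdot\hat k}=G(x)\equiv2f(x)-1$, which lies between 0 and 1.

A timelike $k$ gives the same result. Up to a constant independent of the null vector $p$, $\ln(k\cdot p)$ is the average of $\ln(k'\cdot p)$ over null $k'$ isotropic in the rest frame of $k$. Moreover $p_T^2=(k_1\cdot p)(k_2\cdot p)$ for the beam vectors $k_{1,2}=(1,0,0,\pm1)$, so that $\Lambda_T=\frac12(\Lambda_{k_1}+\Lambda_{k_2})$. We arrive at
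\be
\boxed{\Big\langle\ln\frac{p_{T+}}{p_{T-}}\Big\rangle=\av{\Lambda_k}=DP_l\,f(y)\,[2f(x)-1]}.
\label{sumT}
\ee
Production enters only through the number $D$. Equation (\ref{sumT}) also applies when $k$ is a jet from the other cascade, from a parent gluino or from initial-state radiation. In this moment a wrong jet contributes with the same sign as the right one.

\paragraph{Fluctuations.}
Exchanging the lepton charges leaves $\Lambda_k^2$ unchanged and reverses the polarisation term. For null $k$ we therefore have
\be
\av{\Lambda_k^2}_u=\ln^2(E_n/E_f)+v(s^2),\qquad v=\av{(\ln t_+-\ln t_-)^2},
\ee
where the last average is uniform over orientations. Regard $v$ as a function of $\hat n_-$ and apply the Laplacian on the sphere, using $\nabla^2\ln t_-=4\pi\delta(\hat n_--\hat k)-1$. With $\sigma=s^2$ this gives $[\sigma(1-\sigma)v']'=-2(1+\ln\sigma)$. The solution with $v(0)=0$ is
\be
v(\sigma)=\frac{\pi^2}3-2\,{\rm Li}_2(1-\sigma)\le\frac{\pi^2}3-2(1-\sigma).
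\ee
Integrating over $u$ gives $\av{\Lambda_k^2}\le V$, where
\be
V=\frac{\pi^2}3-1+2f(y)-\frac{y\ln^2y}{(1-y)^2}+\left[\ln\frac{1-y}{1-y'}+(1-y)f(y)\right]^2 .
\label{V}
\ee
By convexity the same bound holds for $\Lambda_T$ and for timelike $k$. It grows only logarithmically when the two mass splittings are very unequal.

\paragraph{Off-shell sleptons.}
In the three-body decay the diagrams interfere, and the sign of ${\cal A}$ is no longer obvious. At tree level the amplitude is a product of vector and axial currents, with $Z$ exchange included \cite{Choi}. For left-handed leptons a Fierz rearrangement turns it into
\be
{\cal M}=\alpha\,[\bar u_-P_Ru_2][\bar u_1P_Lv_+]+\beta\,[\bar u_-P_Rv_1][\bar v_2P_Lv_+],
\ee
and we allow any complex $\alpha$ and $\beta$.

In the rest frame of its neutralino, each bracket projects the neutralino spin along or against a lepton direction. As a map from the $\chi_2^0$ spin to the $\chi_1^0$ spin, the amplitude is thus ${\cal M}=A|1'\rangle\langle1|+B|2'\rangle\langle2|$. The states $|1\rangle$ and $|2\rangle$ point along $-\hat n_-$ and $\hat n_+$. The states $|1'\rangle$ and $|2'\rangle$ point along $-\hat n'_+$ and $\hat n'_-$, where primes refer to the $\chi_1^0$ rest frame. Consequently $|\langle1|2\rangle|=s$ and $|\langle1'|2'\rangle|=s'$.

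Put $U=|A|^2+|B|^2$ and $I=2\,{\rm Re}(A^*B\langle1'|2'\rangle\langle2|1\rangle)$, so that $|I|\le Uss'$. The decay matrix ${\cal M}^\dagger{\cal M}\propto1+\vec h\cdot\vec\sigma$ has trace $U+I$. The operator
\be
Q=\tfrac12\vec\sigma\cdot(\hat n_+-\hat n_-)=|1\rangle\langle1|+|2\rangle\langle2|-1
\ee
obeys $\langle1|Q|1\rangle=\langle2|Q|2\rangle=s^2$ and $\langle2|Q|1\rangle=\langle2|1\rangle$. Taking the trace with ${\cal M}^\dagger{\cal M}$, we find
\be
-{\cal A}=\frac{Us^2+I}{U+I}\ \ge\ \frac{s(s-s')}{1-ss'} ,
\label{off}
\ee
because the ratio increases with $I$.

It remains to compare $s$ and $s'$. Momentum conservation gives $2m_1E'_\pm=2m_2E_\pm-m_{ll}^2$ and $2m_2(E_++E_-)=m_2^2-m_1^2+m_{ll}^2$. Together these imply
\be
m_1^2\,(4E'_+E'_--m_{ll}^2)=m_2^2\,(4E_+E_--m_{ll}^2),
\ee
that is, $\tan\frac{\gamma'}2=(m_1/m_2)\tan\frac\gamma2$. Hence $s'<s$ throughout the interior of the Dalitz plot, and there ${\cal A}<0$. For right-handed leptons all spin directions are reversed and ${\cal A}>0$.

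When widths are neglected, the unpolarised Dalitz plot is symmetric in $E_+\leftrightarrow E_-$ whether or not CP is conserved \cite{Choi}. The first term of (\ref{master}) again drops out, and
\be
\av{\Lambda_q}=D\,(B_R\eta_R-B_L\eta_L),\qquad \av{\Lambda_T}=G(x)\av{\Lambda_q},\qquad 0<\eta_{L,R}\le1 .
\ee
Here $B_{L,R}$ are the fractions of decays with each lepton chirality, and $\eta_{L,R}$ are the corresponding means of $|{\cal A}|$. No choice of masses or phases can make left-handed leptons give the right-handed sign.

\section{Collider strategy and numerical results}

\subsection{Strategy: ditau final states}

Given their momenta and helicities, two taus decay independently. The sum $W_{hh'}$ of the products $w_h(1)w_{h'}(2)$ therefore has mean $\int\Phi(E_1)\Phi(E_2)\,dN_{hh'}$, however the two momenta are correlated. All four helicity fractions are measured in this way. In the same-sign sample of \cite{BBMN}, the mean polarisation is estimated by $(W_{RR}-W_{LL})/\sum W_{hh'}$.

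Cuts on the other jets and on the tau directions change only $dN_{hh'}$, and so cause no bias. The missing transverse momentum, however, depends on the tau decays. A cut on it must be replaced by a cut on the total transverse momentum of the visible objects other than the two taus.

A known, non-zero identification efficiency can be divided out of the weights. If $p$ is mismeasured by an independent random factor $\kappa$ at fixed $m$ and $c$, the effect is to replace $g(p)$ by $\av{g(\kappa p)}$. This is again non-decreasing, so the helicity separation survives without knowledge of the distribution of $\kappa$.

\subsection{Strategy: lepton charge asymmetry}

One averages $\Lambda_T$ or $\Lambda_q$ over opposite-sign pairs after the usual flavour subtraction. Equation (\ref{diff}) is unaffected by cuts on $m_{ll}$ or on any jet. Equation (\ref{sumT}) is unaffected by cuts on the rest of the event. A cut involving the quark jet replaces $G(x)$ by the mean of $\hat q\cdot\hat k$ in the selected sample.

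Cuts involving the lepton momenta do modify the sum rules, by an amount that can be bounded. Suppose that they treat the two charges alike and remove a fraction $\epsilon$ of the on-shell cascades. The unpolarised part of the distribution still contributes zero. The polarised part has relative size at most $|DP_l|$. By the Cauchy--Schwarz inequality, the removed events change the expected sum of $\Lambda$, per produced cascade, by at most
\be
|P_l|\sqrt{\epsilon\,\av{D^2}\,V},
\label{cut}
\ee
where the average is over the production kinematics. For constant $D$ the sign is thus guaranteed if $\epsilon<f^2/V$ for $\Lambda_q$, or $\epsilon<f^2G^2/V$ for $\Lambda_T$. These conditions are sufficient, not necessary.

\subsection{Numerical results}

All numbers below are evaluations of the preceding formulae. No events have been simulated.

\medskip\noindent\underline{\em Ditau final states:}\medskip

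At the $\rho$ mass $r=0.19$, so that $F_*=0.275$ and $d=0.598$. Table 1 follows from (\ref{K}) and (\ref{step}). With a 40 GeV threshold, unpolarised taus of 50 GeV have the $R$ distribution of hard taus with $P_\tau=+0.79$. The estimator (\ref{Phat}) converges to the true value at every $E>p_0$.

\begin{table}[h]
\centering
\begin{tabular}{||l||c|c|c|c||}
\hline\hline
$E/p_0$ & $\to1$ & 1.25 & 2 & $>1/r$\\ \hline
$F_T$ for $P_\tau=-1$ & 1 & 0.915 & 0.903 & 0.873\\
$F_T$ for $P_\tau=0$ & 0.275 & 0.337 & 0.459 & 0.574\\
$F_T$ for $P_\tau=+1$ & 0 & 0.051 & 0.145 & 0.275\\ \hline
Apparent $P_\tau$ for $P_\tau=0$ & $+1$ & $+0.79$ & $+0.39$ & 0\\
\hline\hline
\end{tabular}
\caption{\small\it Transverse fraction of accepted $\rho$ mesons. The last row is the polarisation that (\ref{FT}) would assign to unpolarised taus from their $R$ distribution alone.}
\end{table}

For two pions and the step function $g$ we have $|w_h|\le2$, so the variance is finite and no regularisation is involved. The statistical cost can be found in two opposite limits.

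For $E>p_0/r^2$ the weights reduce to $w_L=\Pi_T-F_*$ and $w_R=d-w_L$. This is the ordinary moment method, and there is no extra cost. The variance of $\Pi_T$ is $\frac27+\frac87F_0-F_0^2\le\frac{30}{49}$, where $F_0=1-F_T$. The error on $P_\tau$ from $N$ decays is then at most $2.62/\sqrt N$.

For a spectrum falling as a very high power, $t=\ln(p/p_0)$ is small, exponentially distributed and independent of $c$. To leading order the weights are $t$ times those of the moment method with a known spectrum. Not knowing the spectrum then multiplies the variance by $\av{t^2}/\av t^2=2$.

\medskip\noindent\underline{\em Lepton charge asymmetry:}\medskip

Table 2 uses the mass ratios of the three points of \cite{BBMN} that have the on-shell chain, with $\tilde u_L$ as the squark. The entries apply to any rescaled spectrum.

\begin{table}[h]
\centering
\begin{tabular}{||l||c|c|c||}
\hline\hline
 & NUHM-1 & NUHM-3 & mSUGRA-3\\ \hline
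$x$ & 0.101 & 0.095 & 0.115\\
$y$ & 0.528 & 0.508 & 0.599\\
$y'$ & 0.498 & 0.529 & 0.480\\ \hline
$\av{\Lambda_q}/D$ & $-0.605$ & $-0.611$ & $+0.585$\\
$\av{\Lambda_T}/D$ & $-0.395$ & $-0.406$ & $+0.366$\\
$V$ & 2.58 & 2.67 & 2.48\\ \hline
$D^2N_3$ with the quark jet & 64 & 65 & 66\\
$D^2N_3$ with no jet & 150 & 150 & 170\\
\hline\hline
\end{tabular}
\caption{\small\it The sum rules before lepton cuts and without background. $N_3=9V/\av\Lambda^2$, rounded up, is a number of cascades sufficient to place the expected mean three standard errors from zero.}
\end{table}

For comparison, an ideal analysis that knew the masses, the quark jet and the near lepton would measure the distribution $1\pm D\cos\theta$. At small $D$ its Fisher information is $\frac13$ per event, giving $D^2N_3=27$. Giving up all three kinds of knowledge costs at most a factor of about six in events at these points. By (\ref{cut}), for constant $D$ the signs are safe against any charge-symmetric loss of up to 13\% of the events for $\Lambda_q$, and 5\% for $\Lambda_T$.

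\section{Summary and conclusion}

We have replaced the two benchmark comparisons of \cite{BBMN} by relations valid throughout parameter space.

In the tau channel, the $R$ distribution alone confuses polarisation with the hardness of the spectrum. The weights (\ref{w}) remove this ambiguity for any spectrum and threshold, in both the two-pion and three-pion modes. Up to the choice of $g$ and of the angular projectors, they are the only weights that do so at fixed hadronic mass. Nothing in them refers to SUSY, so they apply equally to taus from $W$, $Z$ or Higgs decays.

In the dilepton channel, the sum rule (\ref{sumT}) gives the product of the squark excess and the slepton chirality from two transverse momenta. Its sign is independent of the masses, and (\ref{off}) carries this over to three-body decays.

The gain is independence from a production model. A likelihood fit with a correct model will generally be more precise. Backgrounds, radiative corrections, migration between tau decay modes and the resolution in $m$ and $c$ remain for a detector study, and we make no claim about the luminosity required. A left-handed result identifies the sleptons taking part in the cascade. To infer a large negative $S_0$, one must also establish that they are the lighter ones.

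\end{document}
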